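\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\codim}{codim}
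\DeclareMathOperator{\const}{const}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Twisted signatures of 3-manifolds with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the twisted Milnor pairing of any compact 3-manifold, over any ring with involution, in terms of the intersection form of any dual surface. This extends a theorem of Conway and Nagel on fibered manifolds. Over group rings, we obtain multivariable Milnor pairings that determine the Blanchfield pairing. Over finite von Neumann algebras, we show that the Milnor signatures become a signed measure on the circle. This measure computes the variation of twisted $L^2$-signatures, and it is dominated by the Brown measure of the monodromy when the latter is defined.
\end{abstract}
\maketitle

\section{Introduction}

In the sixties, Milnor equipped the Alexander module of a knot with a skew-symmetric pairing and extracted signatures from its primary summands~\cite{Mil}. These record the jumps of the Levine-Tristram signature~\cite{Mat}. Later concordance invariants call for other coefficients: finite dimensional unitary representations~\cite{CG}, von Neumann algebras~\cite{COT}, and, for links, multivariable Laurent polynomials~\cite{CCS}. Kirk and Livingston adapted Milnor's pairing to the first of these settings~\cite{KL}. Conway and Nagel then proved that, for a closed fibered 3-manifold, this pairing is the twisted intersection form of the fiber, with the deck transformation acting through the monodromy~\cite[Theorem 5.9]{CN}.

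For finite dimensional coefficients, it has long been known that a fibration is not essential. Kawauchi~\cite{Kaw} and Neumann~\cite{Neu} defined Milnor's pairing without a torsion assumption. Neumann moreover allowed Hermitian coefficient systems, replaced the monodromy by a linear relation, and computed Atiyah-Patodi-Singer invariants from it. For closed manifolds and finite dimensional complex representations, Theorems~\ref{thm:Main}, \ref{thm:Measure} and~\ref{thm:Defect} below are thus essentially his; see also~\cite{BCP,Bur,FP}. Our goal is to treat the pairing over arbitrary rings, and its signatures over arbitrary finite von Neumann algebras.

\subsection{The twisted Milnor pairing of arbitrary 3-manifolds}
Throughout, $X$ is a compact connected oriented 3-manifold, possibly with boundary, and $\phi\colon\pi=\pi_1(X)\to\Z$ is an epimorphism with associated cover $X^\infty$. A \emph{Hermitian representation} over a ring $R$ with involution is an $(R,\Z[\pi])$-bimodule $M$ with a $\pi$-invariant Hermitian form $b\colon M\times M\to R$. In Section~\ref{sec:Milnor}, we use the power series of~\cite{CN} to define an $R[t^{\pm1}]$-submodule $\cM\subset H_1(X^\infty;M)$ and a $t$-invariant skew-Hermitian pairing
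\[ \mu=\mu_{X,M}\colon\cM\times\cM\to R. \]
For a finite dimensional representation over a field, $\cM$ is the torsion submodule. In the setting of~\cite{CN}, $\mu$ is the twisted Milnor pairing.

Let $\Sigma$ be any properly embedded oriented surface dual to $\phi$, and let $\lambda$ be the intersection form on $H:=H_1(\Sigma;M)$. Cutting $X$ along $\Sigma$ gives a fundamental domain $Y\subset X^\infty$, lying between two lifts $\Sigma_0$ and $\Sigma_1=t\Sigma_0$. These lifts give maps $i_0,i_1\colon H\to H_1(Y;M)$, and $\Sigma_0$ gives $\iota\colon H\to H_1(X^\infty;M)$. The \emph{monodromy relation} is
\[ L=\{(x_0,x_1)\in H\oplus H : i_0x_0=i_1x_1\}. \]
An \emph{orbit} is a sequence $(x_j)_{j\in\Z}$ with $(x_j,x_{j+1})\in L$ for all $j$. Let $D\subset H$ be the set of terms of orbits.

\begin{theorem}\label{thm:Main}
For every $X,\phi,\Sigma,R$ and $M$ as above, we have $\cM=\iota(D)$. For every orbit $(x_j)$, every $y\in D$ and every $k\in\Z$,
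\[ \mu_{X,M}(t^k\iota(x_0),\iota(y))=\lambda(x_{-k},y). \]
\end{theorem}

If $\Sigma$ is a fiber, then $L$ is the graph of the twisted monodromy $\varphi_M$, so $D=H$ and $x_{-k}=\varphi_M^{-k}(x_0)$. This is the formula of Conway and Nagel. The proof of Theorem~\ref{thm:Main} is elementary, and most of this paper is devoted to what the new coefficients yield.

\subsection{A multivariable Milnor pairing}
Conway and Nagel point out that no multivariable Milnor pairing is available~\cite[Subsection 1.3]{CN}. We obtain one for each generic direction.

Let $\pi\to G=\Z^n$ be an epimorphism, and let $M$ be a finite dimensional Hermitian representation over a field $\F$. Let $T$ be the torsion submodule of $H_1(X;\F[G]\otimes M)$, with Blanchfield pairing $\Bl$, and fix a non-zero $\Delta\in\F[G]$ that annihilates $T$. An epimorphism $\phi\colon G\to\Z$ is \emph{generic} if its minimum and its maximum on the support of $\Delta$ are each attained only once, say at $v_+$ and $v_-$. Expanding $\Delta^{-1}$ as a geometric series at $v_\pm$ gives maps $i_\pm$ from $\Delta^{-1}\F[G]$ to formal series. Following Litherland's definition in one variable~\cite{Lit}, we set $\chi_\phi=\const\circ(i_+-i_-)$, where $\const$ is the constant term.

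\begin{theorem}\label{thm:Multi}
For each generic $\phi$, there is a $G$-invariant skew-Hermitian pairing $\mu^\phi\colon T\times T\to\F$ with the following properties.
\begin{enumerate}
\item Let $\Sigma$ be any surface dual to $\phi$, and let $\widehat\Sigma$ be the preimage of $\Sigma_0$ in the $G$-cover. Then $T$ is the image of a submodule of $H_1(\widehat\Sigma;M)$ on which $\mu^\phi$ is the intersection form of $\widehat\Sigma$.
\item We have $\mu^\phi=\chi_\phi\circ\Bl$. In particular, $\mu^\phi$ depends on $\phi$ only through $(v_+,v_-)$.
\item The pairing $\mu^\phi$ determines $\Bl$, and every submodule of $T$ has the same orthogonal complement for both pairings.
\end{enumerate}
\end{theorem}

For $n=1$, the second item is~\cite[Theorem 1.6]{CN}. By the third, $\mu^\phi$ is metabolic exactly when $\Bl$ is. See~\cite{CCS} for the role of $\Bl$ in link concordance.

\subsection{Twisted Milnor signatures and signature defects}
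Let $\cN$ be a von Neumann algebra with a faithful normal tracial state, and let $\cU$ be its algebra of affiliated operators. A Hermitian representation over $\cU$ has \emph{finite type} if it is finitely generated projective and $b$ is non-singular. The case $\cN=\C$ is the classical one, and a homomorphism from $\pi$ to any group $G$ gives the example $M=\cU(G)$. We show that
\[ \cH:=\cM/\rad\mu \]
is then finitely generated projective, and that $t^{-1}$ acts on it by an isometry induced by $L$. Set $h=-i\mu$. For $p\in\C[t^{\pm1}]$ real valued on $S^1$, the form $h_p(x,y)=h(p(t)x,y)$ is Hermitian and has a real valued signature.

The usual definition of Milnor signatures now fails. The operator $t$ is in general neither normal nor bounded, and it need not have eigenvalues. The signatures nevertheless survive as a measure.

\begin{theorem}\label{thm:Measure}
For every $X$, $\phi$ and finite type representation $M$ over $\cU$, there is a unique finite signed Borel measure $\sigma$ on $S^1$ such that
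\[ \sign h_p=\int_{S^1}\sgn(p)\,d\sigma \]
whenever $p$ is real on $S^1$ and $p(t)$ is injective on $\cH$. Its total variation satisfies
\[ \|\sigma\|\le\dim\cH\le\dim H_1(\Sigma;M). \]
For every $\xi\in S^1$, the atom $\sigma(\{\xi\})$ is the signature of $h$ on the closure of the $(t-\xi)$-primary part of $\cH$.
\end{theorem}

For $\cN=\C$ and $\xi\ne\pm1$, the Milnor signature of~\cite[Section 7]{CN} is therefore $-\sgn(\operatorname{Im}\xi)\,\sigma(\{\xi\})$. In general, $\sigma$ is not atomic. For instance, let $J\subset S^1$ be a short arc, let $\cN=L^\infty(J)$, and let the group of the trefoil act on $\cU$ by $g\mapsto z^{\phi(g)}$. Then $\sigma$ is an average of rotated copies of the classical measure, so it is non-zero and absolutely continuous.

For $\omega\in S^1$, let $M_\omega$ be $M$ with the action of $g$ multiplied by $\omega^{\phi(g)}$. For the arc $I$ running from $\omega=e^{i\theta_0}$ to $\omega'=e^{i\theta_1}$, where $\theta_0<\theta_1<\theta_0+2\pi$, define a Laurent polynomial by
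\[ p_I(e^{i\theta})=\sin\tfrac{\theta-\theta_0}2\,\sin\tfrac{\theta-\theta_1}2. \]
It is negative exactly on the interior of $I$.

\begin{theorem}\label{thm:Defect}
Let $W$ be a compact oriented 4-manifold with $\partial W=X$, over which $\phi$ and the finite type representation $M$ extend. For all $\omega\neq\omega'$ in $S^1$,
\[ \sign(W,M_{\omega'})-\sign(W,M_\omega)=-\sign h_{p_I}. \]
If $\omega$ and $\omega'$ avoid the countable set of eigenvalues of $t$, this number equals $2\sigma(I)$.
\end{theorem}

Away from a countable set, $\omega\mapsto\sign(W,M_\omega)$ thus has bounded variation and derivative $2\sigma$. On the $0$-surgery of a genus $g$ knot, its variation is at most $4g\dim M$, and the untwisted signature of the torus knot $T(2,2g+1)$ attains this bound. We also obtain a formula for Cheeger-Gromov invariants.

\begin{corollary}\label{cor:Rho}
Let $X$ be closed, let $\alpha\colon\pi\to G$ be any homomorphism, and take $M=\cU(G)$. Then $|\rho^{(2)}(X,\alpha\times\phi)-\rho^{(2)}(X,\alpha)|\le\dim\cH$. If $1$ is not an eigenvalue of $t$, then
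\[ \rho^{(2)}(X,\alpha\times\phi)-\rho^{(2)}(X,\alpha)=-\frac1\pi\int_0^{2\pi}\theta\,d\sigma(e^{i\theta}). \]
\end{corollary}

For trivial $G$, this amounts to the integral formula of Cochran, Orr and Teichner~\cite{COT2}. Farber has constructed different von Neumann signatures, from the torsion part of extended $L^2$-homology~\cite{Far}.

\subsection{Relation to the spectrum of the monodromy}
Classically, a Milnor signature is bounded by the multiplicity of the corresponding root of the Alexander polynomial. Here the roots are replaced by the Brown measure of $t$. A \emph{spectral subspace} for a Borel set $B\subset S^1$ is an invariant subspace $\cH_B$ such that the Brown measures of $t$ on $\cH_B$ and on $\cH/\cH_B$ are concentrated on $B$ and on its complement, respectively.

\begin{theorem}\label{thm:Brown}
Let $M=\cU^d$ be given by a homomorphism $\pi\to U(d,\cN)$. Assume that $\phi$ is fibered, or that for some $\xi\in S^1$ the combinatorial Laplacians of $(X,M_\xi)$ are injective with non-zero Fuglede-Kadison determinant. Then $t$ has a well defined Brown measure $\nu$, and for every Borel set $B\subset S^1$:
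\begin{enumerate}
\item $|\sigma|(B)\le\nu(B)$;
\item $\sigma(B)=\sign h|_{\cH_B}$ for every spectral subspace $\cH_B$ for $B$.
\end{enumerate}
In the fibered case, a spectral subspace exists for every $B$.
\end{theorem}

The last assertion is an application of the theorem of Haagerup and Schultz~\cite{HS09}; see~\cite{DSZ} for a version of their theorem for unbounded operators. Unlike the preceding results, Theorem~\ref{thm:Brown} has a hypothesis, which we use to define $\nu$. We do not know a description of $\sigma$ by invariant subspaces without it.

\subsection*{Organisation}
Section~\ref{sec:Prelim} fixes conventions and collects the linear algebra of $\cU$. Sections~\ref{sec:Milnor} and~\ref{sec:Multi} prove Theorems~\ref{thm:Main} and~\ref{thm:Multi}. Section~\ref{sec:Measure} constructs $\sigma$, Section~\ref{sec:Defect} relates it to 4-manifolds, and Section~\ref{sec:Brown} proves Theorem~\ref{thm:Brown}.

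\section{Preliminaries}\label{sec:Prelim}

\subsection{Twisted products}
We use simplicial (co)chains, for triangulations in which all submanifolds under consideration are subcomplexes. Twisted (co)homology is as in~\cite[Section 2]{CN}. Modules are left modules, and forms are linear in the first variable. The form $b$ gives $R$-valued evaluations $\langle\alpha,c\rangle$ and cup products $\alpha\cup\gamma$. In both $\alpha\cup\gamma$ and $\alpha\cap c$, the cochain $\alpha$ is evaluated on front faces. If $\alpha$ has degree $k$, then
\begin{equation}\label{eq:Leibniz}
\begin{aligned}
\partial(\alpha\cap c)&=(-1)^k(\alpha\cap\partial c-\delta\alpha\cap c),\\
\delta(\alpha\cup\gamma)&=\delta\alpha\cup\gamma+(-1)^k\alpha\cup\delta\gamma .
\end{aligned}
\end{equation}
We write $\PD$ for the inverse of the cap product with the fundamental class. The intersection form of a $2k$-manifold $N$ is $\lambda_N(x,y)=\langle\PD x,y\rangle$. It is $(-1)^k$-Hermitian, and for $\alpha,\gamma\in H^k(N,\partial N;M)$ it satisfies
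\begin{equation}\label{eq:Cup}
\lambda_N(\alpha\cap[N],\gamma\cap[N])=(-1)^k\langle\alpha\cup\gamma,[N]\rangle .
\end{equation}

\subsection{Linear algebra over affiliated operators}
References for this subsection are \cite[Chapter 8]{Lue}, \cite{Rei} and \cite[Section 5]{COT}.

A \emph{space} is a finitely generated projective $\cU$-module, and a \emph{subspace} is a finitely generated submodule. The ring $\cU$ is von Neumann regular. Hence subspaces are direct summands, and kernels, images and cokernels of maps between spaces are spaces. The trace gives an additive real valued dimension that vanishes only on the zero space. It follows that an injective endomorphism is invertible. It also follows that an endomorphism has at most countably many eigenvalues in $\C$, since its eigenspaces are independent. For a non-singular form, $\dim V'+\dim V'^\perp=\dim V$ and $V'^{\perp\perp}=V'$. If $M$ has finite type, then the twisted (co)homology modules of a compact manifold are spaces, and their evaluation pairings are non-singular.

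Every space can be \emph{realised} as $\cU^ne$, with $e\in M_n(\cN)$ a projection. Subspaces then correspond to subprojections of $e$, and endomorphisms to operators affiliated with $eM_n(\cN)e$. By normality of the trace, the intersection of a decreasing sequence of subspaces $V_n$ is a subspace of dimension $\lim\dim V_n$. Comparing dimensions, we see that every linear map $f$ between spaces satisfies
\begin{equation}\label{eq:Cont}
f\Big(\bigcap V_n\Big)=\bigcap f(V_n).
\end{equation}

In a realisation, a Hermitian form is $h(x,y)=xJy^*$ with $J$ self-adjoint. Let $n_\pm(h)$ be the dimensions of the positive and negative spectral subspaces of $J$. These are the maximal dimensions of subspaces on which $\pm h$ is positive definite. We set $\sign h=n_+(h)-n_-(h)$. The signature is additive on orthogonal sums and is unchanged by pulling back along a surjection.

\begin{lemma}\label{lem:Sign}
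Let $h$ be a Hermitian form on a space $V$, and let $V'$ be a subspace.
\begin{enumerate}
\item[(a)] $|\sign h-\sign h|_{V'}|\le\codim V'$.
\item[(b)] $\sign h=\sign h|_{V'}+\sign h|_{V'^\perp}$.
\item[(c)] Suppose that $h$ is non-singular and $V$ is realised. Let $r_n$ be $h$-self-adjoint endomorphisms whose norms on subspaces $V_n$ tend to $0$, where $\limsup\codim V_n\le c$. Then the forms $h_n(x,y)=h((1-r_n)x,y)$ satisfy $\limsup|\sign h_n-\sign h|\le2c$. In particular, $\sign h_n\to\sign h$ if $r_n\to0$ in measure.
\end{enumerate}
\end{lemma}

\begin{proof}
Restricting to $V'$ lowers each of $n_\pm$ by an amount between $0$ and $\codim V'$. This gives (a).

For (b), divide by the radical, so that $h$ is non-singular. Put $V_0=V'\cap V'^\perp$, and write $V'=V_0\oplus V_1$ and $V'^\perp=V_0\oplus V_2$. The subspaces $V_1$ and $V_2$ are non-singular and orthogonal. The space $(V_1\oplus V_2)^\perp$ contains $V_0$ as an isotropic subspace of half its dimension. Its definite subspaces meet $V_0$ trivially, so its signature is zero.

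For (c), intersect $V_n$ with the spectral subspace of $J$ for $[\varepsilon,1/\varepsilon]$. On this intersection, $h_n$ is positive definite for large $n$. Letting $\varepsilon\to0$ gives $\liminf n_+(h_n)\ge n_+(h)-c$, and likewise for $n_-$. Now use $n_+(h_n)+n_-(h_n)\le\dim V=n_+(h)+n_-(h)$.
\end{proof}

\section{The twisted Milnor pairing}\label{sec:Milnor}

We define $\mu$ and prove Theorem~\ref{thm:Main}. For finite type representations, we then extract a genuine monodromy from $L$.

\subsection{Definition via power series}
Set $\Lambda=R[t^{\pm1}]$. Let $M(\Gamma)$ be the module of all series $\sum m_kt^k$ with $m_k\in M$, on which $g\in\pi$ acts diagonally, through $M$ and $t^{\phi(g)}$. Let $M(\Gamma^+)$, $M(\Gamma^-)$ and $M(\Lambda)$ consist of the series whose exponents are bounded below, bounded above, and bounded. Chains of $X$ with coefficients in $M(\Lambda)$ are finite chains of $X^\infty$. With coefficients in $M(\Gamma)$, chains and cochains of $X$ are locally finite chains and arbitrary cochains of $X^\infty$. The exact sequence
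\begin{equation}\label{eq:SES}
0\to M(\Lambda)\xrightarrow{(1,1)}M(\Gamma^-)\oplus M(\Gamma^+)\xrightarrow{(-1,1)}M(\Gamma)\to0
\end{equation}
has a Bockstein homomorphism $\beta\colon H_2(X;M(\Gamma))\to H_1(X^\infty;M)$. Poincar\'e duality on $X$ sends $z\in H_2(X;M(\Gamma))$ to a class $\PD z\in H^1(X^\infty,\partial X^\infty;M)$.

\begin{definition}\label{def:Milnor}
We set $\cM=\im\beta$, and $\mu(\beta z,y)=\langle\PD z,y\rangle$ for $y\in\cM$.
\end{definition}

We check below that $\mu$ is well defined. Note that $\cM$ consists of the classes that die with both $M(\Gamma^+)$ and $M(\Gamma^-)$ coefficients. If $R=\F$ is a field and $M$ is finite dimensional, then $\Gamma^\pm=\F((t^{\pm1}))$ are field extensions of $\F(t)$, so $\cM$ is the torsion submodule. If moreover $X$ is closed and $H_1(X^\infty;M)$ is torsion, then Definition~\ref{def:Milnor} is the definition in~\cite[Subsection 3.1]{CN}.

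\subsection{The formula}
Write $\Sigma_k=t^k\Sigma_0$ and $X_{\ge k}=\bigcup_{j\ge k}t^jY$. We orient $\Sigma$ so that $\partial[Y]=[\Sigma_1]-[\Sigma_0]$ modulo $\partial X^\infty$.

\begin{lemma}\label{lem:Orbit}
Each $z\in H_2(X;M(\Gamma))$ determines an orbit $(x_k)$ such that $\beta z=\iota x_0$ and $\langle\PD z,\iota y\rangle=\lambda(x_0,y)$ for all $y\in H$. Every orbit arises in this way.
\end{lemma}

\begin{proof}
Represent $z$ by a locally finite cycle $c$. Write $c=c_{<k}+c_{\ge k}$, with $c_{\ge k}$ in $X_{\ge k}$ and $c_{<k}$ in the closure of its complement. Then $\partial c_{\ge k}=-\partial c_{<k}$ is a cycle in $\Sigma_k$. Define $x_k\in H$ by requiring that $t^kx_k$ be its class. Changing the splitting, or changing $c$ by a boundary, alters this cycle by a boundary in $\Sigma_k$. Thus $x_k$ depends only on $z$. The chain $c_{\ge k}-c_{\ge k+1}$ lies in $t^kY$ and shows that $(x_k,x_{k+1})\in L$. The definition of the Bockstein gives $\beta z=\iota x_0$.

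Conversely, given an orbit, represent $t^kx_k$ by a cycle $e_k$ in $\Sigma_k$, and choose chains $w_k$ in $t^kY$ with $\partial w_k=e_k-e_{k+1}$. The cycle $\sum w_k$ determines the given orbit.

Finally, let $\alpha$ be a cocycle representing $\PD z$. We may take $c=\alpha\cap[X^\infty]$ and $c_{\ge0}=\alpha\cap[X_{\ge0}]$. As $\alpha$ vanishes on $\partial X^\infty$, equation~\eqref{eq:Leibniz} gives $\partial c_{\ge0}=\alpha\cap[\Sigma_0]$. So $\alpha$ restricts to $\PD x_0$ on $\Sigma_0$, which proves the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Lemma~\ref{lem:Orbit} shows that $\cM=\iota(D)$. If $z$ and $z'$ determine orbits $(x_j)$ and $(y_j)$, then
\[ \langle\PD z,\beta z'\rangle=\lambda(x_0,y_0)=-\ol{\lambda(y_0,x_0)}=-\ol{\langle\PD z',\beta z\rangle}. \]
The right hand side depends on $z$ only through $\beta z$. Hence $\mu$ is well defined and skew-Hermitian, and $\mu(\iota x_0,\iota y_0)=\lambda(x_0,y_0)$. It is $t$-invariant because $\beta$ and $\PD$ are equivariant. The definition of $L$ gives $\iota x_j=t\iota x_{j+1}$, so $t^k\iota x_0=\iota x_{-k}$. This proves the theorem.
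\end{proof}

\subsection{From the relation to a monodromy}\label{sub:Monodromy}
Assume that $M$ has finite type over $\cU$; the same arguments apply over a field. By duality on $Y$ and~\eqref{eq:Leibniz}, $L$ consists of the pairs $(x_0,x_1)$ with $\PD x_j=i_j^*\alpha$ for some $\alpha\in H^1(Y,Y\cap\partial X^\infty;M)$. For such a pair and arbitrary $y_0,y_1\in H$,
\[ \lambda(x_0,y_0)-\lambda(x_1,y_1)=\langle\alpha,i_0y_0-i_1y_1\rangle. \]
So $L$ is isotropic for $\lambda\oplus-\lambda$. If $X$ is closed, then $\lambda$ is non-singular and $L=L^\perp$.

For a subspace $V\subset H$, let $L(V)=\{x_1:(x_0,x_1)\in L\text{ for some }x_0\in V\}$. Define decreasing sequences and their intersections by
\[ P_n=L^n(H),\quad P=\bigcap P_n,\quad L_n=L\cap(P_n\oplus H),\quad L_\infty=\bigcap L_n. \]
Set $\ol P=P/\rad(\lambda|_P)$.

\begin{proposition}\label{prop:Monodromy}
We have $L_\infty\subset P\oplus P$, and the image of $L_\infty$ in $\ol P\oplus\ol P$ is the graph of an isometry $\varphi$. The map $\iota$ induces an isomorphism $(\ol P,\lambda,\varphi^{-1})\cong(\cH,\mu,t)$. In particular, $\cH$ is a space of dimension at most $\dim H$, and $\mu$ is non-singular on it.
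\end{proposition}

\begin{proof}
The second projection maps $L_n$ onto $P_{n+1}$. By~\eqref{eq:Cont}, it maps $L_\infty$ onto $P$. In other words, $L_\infty\subset P\oplus P$, and every element of $P$ has a predecessor in $P$.

The two maps $\pi_0,\pi_1\colon L_\infty\to\ol P$ pull $\lambda$ back to the same form. Since $\pi_1$ is onto, the radical of this form is $\ker\pi_1$. This radical contains $\ker\pi_0$. Counting dimensions, we find that $\pi_0$ is onto and has the same kernel. This gives $\varphi$.

Let $F_n\subset H$ be the subspace of elements that have $n$ consecutive successors. By the symmetric argument, every element of $\bigcap F_n$ has a successor in $\bigcap F_n$. Hence $D=P\cap\bigcap F_n$. The map $P\cap F_n\to\ol P$ is onto: to reach $x$, take a representative of $\varphi^nx$ and go back $n$ steps within $P$. By~\eqref{eq:Cont}, $D\to\ol P$ is onto, so $\ol P=D/\rad(\lambda|_D)$. The result now follows from Theorem~\ref{thm:Main}.
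\end{proof}

\section{Relation to the multivariable Blanchfield pairing}\label{sec:Multi}

We apply Theorem~\ref{thm:Main} over a ring that is not a field. The comparison with $\Bl$ adapts the argument of~\cite[Section 6]{CN}.

\begin{proof}[Proof of Theorem~\ref{thm:Multi}]
Choose a splitting $G=G_0\times\langle t\rangle$ with $G_0=\ker\phi$ and $\phi(t)=1$. Put $R=\F[G_0]$ and $M'=R\otimes_\F M$, where $\pi$ acts on $R$ through the projection to $G_0$. Then $\Lambda=\F[G]$ and $M'(\Lambda)=\Lambda\otimes M$. The rings $\Gamma^\pm=R((t^{\pm1}))$ are domains containing $\Lambda$. A class in $\cM$ dies over the field of fractions of $\Gamma^+$, so $\cM\subset T$. By genericity, the lowest and highest $t$-coefficients of $\Delta$ are units of $R$. So $\Delta$ is a unit of both $\Gamma^\pm$, and $T\subset\cM$.

Define $\mu^\phi=\const\circ\mu_{X,M'}$ on $T=\cM$. We have $H_1(\Sigma;M')=H_1(\widehat\Sigma;M)$, and the constant term of the $R$-valued intersection form of $\Sigma$ is the intersection form of $\widehat\Sigma$. Thus (1) follows from Theorem~\ref{thm:Main}.

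The expansions $i_\pm\colon\Delta^{-1}\Lambda\to\Gamma^\pm$ define a morphism from the sequence
\[ 0\to\Lambda\to\Delta^{-1}\Lambda\to\Delta^{-1}\Lambda/\Lambda\to0, \]
tensored with $M$, to the sequence~\eqref{eq:SES} for $M'$. On the quotients, it is $j=i_+-i_-$. Since $\Delta$ annihilates $T$, each $x\in T$ is the Bockstein of some $w\in H_2(X;(\Delta^{-1}\Lambda/\Lambda)\otimes M)$. By definition, $\Bl(x,y)\in\Delta^{-1}\Lambda/\Lambda$ is the equivariant evaluation of $\PD w$ on $y$. Bocksteins, duality and evaluation are natural in the coefficients. Hence $x=\beta(j_*w)$ and $\mu^\phi(x,y)=\const\,j\Bl(x,y)$, which is (2).

Replacing $x$ by its translates gives
\[ j\Bl(x,y)=\sum_{g\in G}\mu^\phi(g^{-1}x,y)\,g. \]
The map $j$ is injective because $\Gamma^+\cap\Gamma^-=\Lambda$. This proves (3).
\end{proof}

\section{Signatures associated to the twisted Milnor pairing}\label{sec:Measure}

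In this section, $V\ne0$ is a space, $h$ is a non-singular Hermitian form on $V$, and $t$ is an isometry of $h$. Let $\cP$ be the set of Laurent polynomials $p$ that are real on $S^1$ and for which $p(t)$ is invertible. Write $s(p)=\sign h_p$. In place of a primary decomposition, we use the familiar relation $\langle F,G\rangle\cong\langle F+G,FG(F+G)\rangle$ from the theory of Witt rings.

\subsection{Construction of the measure}

\begin{lemma}\label{lem:Witt}
Let $f,g\in\cP$.
\begin{enumerate}
\item If $f_n\to f$ coefficientwise, with $f_n$ real on $S^1$ and of bounded degree, then $\sign h_{f_n}\to s(f)$.
\item If $g\ge0$ on $S^1$, then $s(fg)=s(f)$.
\item If $\max(f,g)\ge0$ on $S^1$, then $s(f)+s(g)=s(1)+s(fg)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Lemma~\ref{lem:Sign}(c) to $h_f$ and $r_n=f(t)^{-1}(f-f_n)(t)$. For (2), the Fej\'er-Riesz theorem gives $g=q\ol q$ with $q\in\C[t^{\pm1}]$. Then $q(t)$ is an isometry from $h_{fg}$ to $h_f$.

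For (3), we may assume that $\max(f,g)>0$: replace $f,g$ by $f+\varepsilon,g+\varepsilon$, which lie in $\cP$ for all but countably many $\varepsilon$, and use (1). For small $\varepsilon>0$, the positive functions $u=\max(f,0)+\varepsilon$ and $v=\max(g,0)+\varepsilon$ satisfy $uf+vg>0$. Approximate them uniformly by real Laurent polynomials, keeping these inequalities. After adding small constants that avoid countable sets, we have $u,v,uf+vg\in\cP$.

Put $F=uf$ and $G=vg$. In $(V\oplus V,h_F\oplus h_G)$, the maps
\[ x\mapsto(x,x),\qquad x\mapsto(G(t)x,-F(t)x) \]
have orthogonal images, and these are complementary because $(F+G)(t)$ is invertible. The maps pull the form back to $h_{F+G}$ and $h_{FG(F+G)}$. Thus
\[ s(F)+s(G)=s(F+G)+s(FG(F+G)). \]
As $u$, $v$ and $F+G$ are positive, (2) turns this into the claim.
\end{proof}

\begin{proposition}\label{prop:Measure}
There is a unique finite signed measure $\sigma$ on $S^1$ with $s(p)=\int\sgn(p)\,d\sigma$ for all $p\in\cP$. It satisfies $\|\sigma\|\le\dim V$, and its atoms are eigenvalues of $t$.
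\end{proposition}

\begin{proof}
Consider the algebra of finite unions $A$ of half-open arcs $[\omega,\omega')$ whose endpoints are not eigenvalues. Let $p_A\in\cP$ be the product of the $p_I$ over the components $I$ of $A$, with $p_\emptyset=1$ and $p_{S^1}=-1$. For any $p\in\cP$, the set $\{p<0\}$ agrees with some $A$ up to finitely many non-eigenvalues. The quotient $p/p_A$ is then a non-negative element of $\cP$, so $s(p)=s(p_A)$ by Lemma~\ref{lem:Witt}(2). Define
\[ m(A)=\tfrac12\big(s(1)-s(p_A)\big). \]
If $A$ and $A'$ are disjoint, then $\max(p_A,p_{A'})\ge0$ and $s(p_Ap_{A'})=s(p_{A\cup A'})$. So $m$ is finitely additive by Lemma~\ref{lem:Witt}(3). Moreover,
\begin{equation}\label{eq:m}
m(S^1\setminus A)-m(A)=s(p_A).
\end{equation}
The right hand side is at most $\dim V$ in absolute value. Grouping the terms of a finite partition by their sign, we conclude that $m$ has total variation at most $\dim V$.

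If an arc $I$ shrinks to a non-eigenvalue $\xi$, then $p_I\to\frac14|t-\xi|^2\in\cP$. Hence $m(I)\to0$ by Lemma~\ref{lem:Witt}(1) and (2). The distribution function of $m$ is therefore of bounded variation, and it is continuous on its dense domain of definition. Its right-continuous extension defines a measure $\sigma$ that extends $m$, satisfies $\|\sigma\|\le\dim V$, and has atoms only at eigenvalues. The required formula is now~\eqref{eq:m}.

Finally, the cases $p=1$ and $p=p_I$ of the formula determine $\sigma(I)$ for all arcs with endpoints outside a countable set. This gives uniqueness.
\end{proof}

By uniqueness, $\sigma$ is additive on invariant orthogonal sums. The formula also holds for a rational function $p=p_1/p_2$ that is real on $S^1$, provided $p_1(t)$ and $p_2(t)$ are invertible. Indeed, $h_p$ is then isometric to $h_{p_1\ol p_2}$.

\subsection{Atoms}
Fix $\xi\in S^1$, and set $V'=\bigcap\im(t-\xi)^n$ and $V_\xi=V'^\perp$. Since $\ker(t-\xi)^n=(\im(t-\xi)^n)^\perp$, these kernels lie in $V_\xi$, and their dimensions tend to $\dim V_\xi$. So $V_\xi$ is the smallest subspace that contains the $(t-\xi)$-primary part. This is the closure referred to in Theorem~\ref{thm:Measure}.

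\begin{proposition}\label{prop:Atoms}
We have $\sigma(\{\xi\})=\sign h|_{V_\xi}$.
\end{proposition}

\begin{proof}
The dimension of $V'\cap\ker(t-\xi)$ is at most $\dim\im(t-\xi)^n-\dim\im(t-\xi)^{n+1}$, which tends to $0$. So $t-\xi$ is injective on $V'$. Hence $V'$ meets each $\ker(t-\xi)^n$ trivially, and so it meets $V_\xi$ trivially. Thus $V$ is the orthogonal sum of $V_\xi$ and $V'$, and the measure of $V'$ has no atom at $\xi$.

Let $p$ be real on $S^1$, with $p(\xi)>0$. The binomial series gives a self-conjugate square root of $p$ in $\C[t^{\pm1}]/(t-\xi)^n$. So $h_p$ and $h$ are isometric on $\ker(t-\xi)^n$. By Lemma~\ref{lem:Sign}(a), they have the same signature on $V_\xi$. By uniqueness, the measure of $V_\xi$ is the point mass at $\xi$ of weight $\sign h|_{V_\xi}$.
\end{proof}

Theorem~\ref{thm:Measure} follows from Propositions~\ref{prop:Monodromy}, \ref{prop:Measure} and~\ref{prop:Atoms}.

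\section{Milnor signatures and signature defects}\label{sec:Defect}

In this section, $X$ is closed and $M$ has finite type. We pass from the 4-manifold to $L$, and then from $L$ to $\cH$.

For $x=(x_0,x_1)\in L$, put $a_\omega x=x_0-\omega x_1$. For $\omega\ne\omega'$, define a form on $L$ by
\[ q_{\omega,\omega'}(x,y)=(1-\omega\ol{\omega'})^{-1}\lambda(a_\omega x,a_{\omega'}y). \]
Expanding and using $\lambda(x_0,y_0)=\lambda(x_1,y_1)$ gives $\lambda(a_{\omega'}x,a_\omega y)=\omega'\ol\omega\,\lambda(a_\omega x,a_{\omega'}y)$. It follows that $q_{\omega',\omega}=-q_{\omega,\omega'}$ and that $q_{\omega,\omega'}$ is Hermitian.

\subsection{Cutting the 4-manifold}
The next proposition combines Wall's non-additivity theorem~\cite{Wal} with the cocycle identity for the Maslov index. We give a direct proof that is valid over $\cU$.

\begin{proposition}\label{prop:Wall}
For $W$ as in Theorem~\ref{thm:Defect},
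\[ \sign(W,M_\omega)-\sign(W,M_{\omega'})=\sign q_{\omega,\omega'}. \]
\end{proposition}

\begin{proof}
By transversality, $\Sigma$ bounds a hypersurface $N\subset W$ dual to $\phi$. Cutting along $N$ gives a fundamental domain $W'\subset W^\infty$ with $\partial[W']=[Y]+[N_1]-[N_0]$, where $N_1=tN_0$. With this orientation, $\partial[N]=-[\Sigma]$. Let $\cK\subset H$ be the kernel of the map to $H_1(N;M)$. By duality, $\PD\cK$ is the image of $H^1(N;M)$, and $\cK=\cK^\perp$. For a cochain $u$ on $W'$, write $u_0$ and $u_1$ for its restrictions to $N_0$ and $N_1$, both viewed as cochains on $N$ by means of $t$.

The 2-cocycles of $(W,X)$ with coefficients in $M_\omega$ form the space $Z_\omega$ of 2-cocycles $\alpha$ on $W'$ that vanish on $Y$ and satisfy $\alpha_0=\omega\alpha_1$. On $Z_\omega$, the form $Q(\alpha,\gamma)=\langle\alpha\cup\gamma,[W']\rangle$ is Hermitian with signature $\sign(W,M_\omega)$. Let $Z_0\subset Z_\omega$ consist of the cocycles that vanish on $\partial W'$. The form $Q|_{Z_0}$ does not depend on $\omega$. By duality on $W'$, the orthogonal complement of $Z_0$ in $Z_\omega$ consists of the cocycles that are exact on $W'$. These are the $\delta u$, where the 1-cochain $u$ is closed on $Y$ and $w=u_0-\omega u_1$ is closed on $N$.

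Such a $u$ determines $x\in L$, with $\PD x_j$ the class of $u_j|_\Sigma$. This element lies in
\[ L^\omega=\{x\in L:a_\omega x\in\cK\}. \]
Every element of $L^\omega$ arises in this way. Indeed, choose the corresponding cocycle $u$ on $Y$, extend $(u_0-\omega u_1)|_\Sigma$ to a cocycle $w$ on $N$, extend $u_1$ arbitrarily over $N$, set $u_0=w+\omega u_1$, and extend over $W'$. For two such cochains $u$ and $u'$, equations~\eqref{eq:Leibniz} and~\eqref{eq:Cup} give
\begin{align*}
Q(\delta u,\delta u')&=\langle u_1\cup\delta u_1'-u_0\cup\delta u_0',[N]\rangle=-\langle w\cup\delta u_0',[N]\rangle\\
&=-\langle w\cup u_0',[\Sigma]\rangle=\lambda(a_\omega x,x_0').
\end{align*}
Call this form on $L^\omega$ by the name $q_\omega$. By Lemma~\ref{lem:Sign}(b),
\[ \sign(W,M_\omega)=\sign Q|_{Z_0}+\sign q_\omega . \]

It remains to show that $q=q_{\omega,\omega'}$ has signature $\sign q_\omega-\sign q_{\omega'}$. We have $a_{\omega'}y=(1-\omega'\ol\omega)y_0+\omega'\ol\omega\,a_\omega y$, and $\cK$ is isotropic. So $q$ restricts to $q_\omega$ on $L^\omega$. By antisymmetry, it restricts to $-q_{\omega'}$ on $L^{\omega'}$.

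Since $L=L^\perp$, an element $v\in H$ is orthogonal to $a_\omega(L)$ exactly when $(v,\ol\omega v)\in L$. As $\omega\ne\omega'$, this says that $a_\omega(L)^\perp=a_{\omega'}(\ker a_\omega)$. Therefore $y\in L$ is $q$-orthogonal to $L^\omega$ if and only if
\[ a_{\omega'}y\in(\cK\cap a_\omega(L))^\perp=\cK+a_{\omega'}(\ker a_\omega). \]
So the $q$-orthogonal complement of $L^\omega$ is $L^{\omega'}+\ker a_\omega$. The second summand lies in the radical of $q$, and Lemma~\ref{lem:Sign}(b) completes the proof.
\end{proof}

\subsection{Reduction to the Milnor pairing}

\begin{proposition}\label{prop:Reduction}
If $I$ is the arc from $\omega$ to $\omega'$, then $\sign q_{\omega,\omega'}=\sign h_{p_I}$.
\end{proposition}

\begin{proof}
Write $q=q_{\omega,\omega'}$. For a subspace $V\subset H$, an element $y$ is orthogonal to $L(V)$ exactly when $(0,y)$ lies in $(L\cap(V\oplus H))^\perp=L+(V^\perp\oplus0)$. That is, $L(V)^\perp=L(V^\perp)$. Hence $O_n:=L^n(0)$ equals $P_n^\perp$. Since $0$ is its own predecessor, $O_n\subset P$.

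Fix $n\ge1$, and set $E_n=L\cap(O_{n-1}\oplus H)\subset L_n$. Let $y\in E_n$ and $x\in L_{n-1}$. Then $y_0\in O_{n-1}$ is orthogonal to $x_0$ and $x_1$, and $y_1\in O_n$ is orthogonal to $x_1\in P_n$. So $q(y,x)$ is a fixed non-zero multiple of $\lambda(y_1,x_0)$. As $y_1$ ranges over all of $O_n$, the orthogonal complement of $E_n$ in $L_{n-1}$ is $L_n$. In particular, $E_n$ is isotropic. Lemma~\ref{lem:Sign}(b) gives $\sign q|_{L_{n-1}}=\sign q|_{L_n}$.

The sequence $L_n$ need not stabilise, but $\dim L_n\to\dim L_\infty$. Hence $\sign q=\sign q|_{L_\infty}$ by Lemma~\ref{lem:Sign}(a). By Proposition~\ref{prop:Monodromy}, the map $x\mapsto[x_1]$ from $L_\infty$ to $\cH$ is onto, and $[x_0]=t[x_1]$. So $q|_{L_\infty}$ is the pullback of the form $\mu(f(t)\,\cdot,\cdot)$, where
\[ f=\frac{(t-\omega)(t^{-1}-\ol{\omega'})}{1-\omega\ol{\omega'}}=\frac{-2i\,p_I}{\sin\frac{\theta_1-\theta_0}2}. \]
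This form is a positive multiple of $h_{p_I}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Defect}]
The first formula follows from Propositions~\ref{prop:Wall} and~\ref{prop:Reduction}. If the endpoints of $I$ are not eigenvalues, then $-\sign h_{p_I}=2\sigma(I)-\sigma(S^1)$. Summing over a partition of $S^1$ into three such arcs gives $0=2\sigma(S^1)-3\sigma(S^1)$. Hence $\sigma(S^1)=0$, and the second formula follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Rho}]
We use the description of $\rho^{(2)}$ as the $L^2$-signature of a bounding 4-manifold minus its ordinary signature, where the group may be enlarged~\cite{CW}. Embed $G$ in an acyclic group $G'$~\cite{KT}. Since $\Omega_3(G'\times\Z)=H_3(G'\times\Z)=0$, the manifold $X$ bounds some $W$ over $G'\times\Z$. The Fourier transform on $\Z$ identifies the $L^2$-signature of $W$ over $G'\times\Z$ with the mean of $\sign(W,\cU(G')_\omega)$ over $\omega\in S^1$.

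Induction from $G$ to $G'$ is exact and preserves signatures, so it does not change $\sign q_{\omega,\omega'}$. Propositions~\ref{prop:Wall} and~\ref{prop:Reduction} thus give
\[ \rho^{(2)}(X,\alpha\times\phi)-\rho^{(2)}(X,\alpha)=-\frac1{2\pi}\int_0^{2\pi}\sign h_{p_{[1,e^{i\theta})}}\,d\theta . \]
This implies the bound. As above, $\sigma(S^1)=0$. If $1$ is not an eigenvalue, the integrand equals $-2\sigma([1,e^{i\theta}))$ almost everywhere, and Fubini's theorem gives the formula.
\end{proof}

\begin{remark}
Conway and Nagel leave open how to obtain the identity $\sign b_{K,\C^\omega}=\sigma_K(-\omega)-\sigma_K(\omega)$ from their matrices~\cite[Example 5.10]{CN}. Here is such a calculation. Let $A$ be an invertible Seifert matrix, and put $J=A-A^\top$ and $T=A^{-\top}A$, so that $T^\top J=JT^{-1}$. Their matrix is $B=J(\ol\omega T^{-1}-\omega T)$. For $\omega\ne\pm1$, the matrices $C_\pm=A^\top(T\pm\ol\omega)/(1\pm\ol\omega)$ are positive multiples of the Levine-Tristram matrices at $\mp\omega$. Their difference $E=C_+-C_-=-2J/(\omega-\ol\omega)$ has signature zero. Taking a Schur complement shows that $C_+\oplus-C_-$ is congruent to $E\oplus-C_+E^{-1}C_-$. Finally, $-(T-1)^\top C_+E^{-1}C_-(T-1)=B/2$, which proves the identity.
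\end{remark}

\section{The Brown measure of the monodromy}\label{sec:Brown}

We first recall the results of~\cite[Section 2]{HS07}, normalising the trace on a realised space $V$ so that $\tr1=\dim V$.

An endomorphism $r$ is \emph{log-integrable} if $\tr\log^+|r|<\infty$. Such endomorphisms form a $*$-algebra, on which the Fuglede-Kadison determinant $\det r=\exp\tr\log|r|$ is multiplicative. If $\det r>0$, then $r^{-1}$ is log-integrable. The determinant of a block triangular operator is the product of the determinants of its diagonal blocks. The \emph{Brown measure} $\nu_r$ is the positive measure on $\C$, of mass $\dim V$, characterised by
\[ \log\det(r-w)=\int\log|z-w|\,d\nu_r(z)\qquad(w\in\C). \]
It is compatible with affine maps, powers, adjoints, and inverses when $\det r>0$. It is the sum of the Brown measures on any invariant subspace and on the quotient. Finally, Weyl's inequality holds: $\int\log^+|z|\,d\nu_r\le\tr\log^+|r|$.

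\subsection{Growth of powers}
For bounded operators, the following lemma is due to Haagerup and Schultz~\cite{HS09}. Our proof borrows the comparison with circulant matrices that is used for Szeg\H{o}'s limit theorem.

\begin{lemma}\label{lem:Growth}
Let $r$ be log-integrable, and let $c>0$ satisfy $\nu_r(|z|=c)=0$. Then the dimension of the spectral subspace of $|r^n|$ for $(c^n,\infty)$ tends to $\nu_r(|z|>c)$.
\end{lemma}

\begin{proof}
Consider the convex functions
\[ g_n(u)=\tfrac1n\tr\log^+(e^{-nu}|r^n|),\qquad g(u)=\int\log^+(e^{-u}|z|)\,d\nu_r(z). \]
The lemma asserts that their right derivatives at $\log c$ converge, and $g$ is differentiable there. By convexity, it suffices to show that $g_n\to g$ pointwise. After rescaling $r$, we may take $u=0$. Weyl's inequality for $r^n$ gives $g_n(0)\ge g(0)$.

For the reverse inequality, let $C$ be the block circulant operator on $V^{\Z/(n+1)}$ given by $(Cx)_j=x_{j+1}-rx_j$. Let $C'$ consist of its rows $j=0,\dots,n-1$. Up to a unitriangular factor, $C'$ is the operator $x\mapsto(x_j-r^jx_0)_{j=1}^n$. Hence
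\[ \det(C'C'^*)=\det\Big(1+\sum_{j=1}^n|r^j|^2\Big)\ge\det(1+|r^n|^2)\ge e^{2ng_n(0)}. \]
For $\varepsilon>0$, the operator $C'C'^*+\varepsilon$ is a corner of $CC^*+\varepsilon$, with Schur complement at least $\varepsilon$. Diagonalising the cyclic shift, we obtain
\[ \varepsilon^{\dim V}\det(C'C'^*)\le\det(CC^*+\varepsilon)=\prod_{\zeta^{n+1}=1}\det(|\zeta-r|^2+\varepsilon). \]
The factors depend continuously on $\zeta$, because moving $\zeta$ by $\eta$ changes the positive operator $|\zeta-r|^2+\varepsilon$ by a factor of at most $(1+|\eta|/\sqrt\varepsilon)^2$. So $\limsup g_n(0)$ is at most the mean over $S^1$ of $\frac12\log\det(|\zeta-r|^2+\varepsilon)$. As $\varepsilon\to0$, this decreases to the mean of $\log\det(\zeta-r)$, which is $g(0)$.
\end{proof}

\begin{corollary}\label{cor:Similar}
If log-integrable endomorphisms $r$ and $r'$ are conjugate by an isomorphism $\Theta$ of spaces, then $\nu_r=\nu_{r'}$.
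\end{corollary}

\begin{proof}
Both $\Theta$ and $\Theta^{-1}$ are bounded on subspaces of arbitrarily small codimension. So if $r^n$ has norm at most $c^n$ on a subspace, then $r'^n$ has norm $O(c^n)$ on a subspace of almost the same dimension. By Lemma~\ref{lem:Growth} and symmetry, $|z|$ has the same distribution under $\nu_r$ and $\nu_{r'}$. Applying this to $r-w$ and $r'-w$ shows that the two measures have the same logarithmic potential.
\end{proof}

Call $(V,t)$ \emph{log-integrable} if $(t-\xi)^{-1}$ exists and is log-integrable for some $\xi\in S^1$ and some realisation. Put $\kappa(z)=i(\xi+z)/(\xi-z)$, which maps $S^1\setminus\{\xi\}$ onto $\R$. Then $S=\kappa(t)$ is log-integrable. We define the Brown measure $\nu$ of $t$, on the Riemann sphere, by $\kappa_*\nu=\nu_S$.

By Tonelli's theorem, $\det(S-a)>0$ for almost every $a\in\R$. So in a given realisation, $\xi$ can be replaced by almost any other point of $S^1$ without changing $\nu$. By Corollary~\ref{cor:Similar}, $\nu$ is therefore independent of all choices. Invariant subspaces and their quotients are again log-integrable. If $t$ is bounded, then $\det(t-\xi)>0$ for almost every $\xi\in S^1$, so $(V,t)$ is log-integrable and $\nu=\nu_t$.

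\subsection{Signatures and spectral subspaces}

\begin{proposition}\label{prop:Brown}
Let $(V,h,t)$ be as in Section~\ref{sec:Measure}, with $(V,t)$ log-integrable. For every Borel set $B\subset S^1$, we have $|\sigma|(B)\le\nu(B)$. Moreover, $\sigma(B)=\sign h|_{V_B}$ for every spectral subspace $V_B$ for $B$.
\end{proposition}

\begin{proof}
The operator $S$ is $h$-self-adjoint. As $\sigma$ has no atom at $\xi$, we may use $\kappa$ to view $\sigma$ as a measure on $\R$. Choose $a\in\R$ with $\det(S-a)>0$. Choose $\ell>0$ such that the log-integrable operator $r=\ell(S-a)^{-1}$ has no eigenvalue of modulus one. For even $n$, Proposition~\ref{prop:Measure} and the observation following it give
\[ \sign h((1-r^n)\,\cdot,\cdot)=\sign h-2\sigma\big((a-\ell,a+\ell)\big). \]
Let $c<1$ satisfy $\nu_r(|z|=c)=0$. By Lemma~\ref{lem:Growth}, $r^n$ has norm at most $c^n$ on a subspace whose codimension tends to $\nu_r(|z|>c)$. Applying Lemma~\ref{lem:Sign}(c) and letting $c\to1$, we get
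\[ \big|\sigma\big((a-\ell,a+\ell)\big)\big|\le\nu_r(|z|\ge1)=\nu_S(|z-a|\le\ell). \]

The admissible pairs $(a,\ell)$ are dense. Approximating from the outside, we find that $|\sigma(I)|\le\nu_S(D_I)$ for every compact interval $I$, where $D_I$ is the closed disc with diameter $I$. Subdivide $I$ at points that are atoms of neither measure, add the resulting inequalities, and let the mesh tend to $0$. The discs overlap only at subdivision points, and their union lies in a shrinking neighbourhood of $I$. Hence $|\sigma(I)|\le\nu_S(I)$, which proves the first assertion.

Now let $V_B$ be a spectral subspace. The form $h$ identifies $V_B^\perp$ with the dual of $V/V_B$, and under this identification $S$ acts by the adjoint. By Corollary~\ref{cor:Similar}, the Brown measure of $S$ on $V_B^\perp$ is the complex conjugate of its Brown measure on $V/V_B$. So the Brown measure of $t$ on $V_B^\perp$ vanishes on $B$. The Brown measure on $V_B\cap V_B^\perp$ is dominated by two mutually singular measures, so this intersection is zero.

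Thus $V$ is the orthogonal sum of $V_B$ and $V_B^\perp$. By the first assertion, the signature measure of $V_B$ is concentrated on $B$, and that of $V_B^\perp$ vanishes on $B$. So $\sigma(B)$ is the total mass of the former, which is $\sign h|_{V_B}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Brown}]
By Proposition~\ref{prop:Brown}, items (1) and (2) follow once we know that $(\cH,t)$ is log-integrable. All chain complexes are induced from finite free complexes over $\cN$. Realise $H$ as the space of harmonic 1-chains of $\Sigma$, and realise $\cH=\ol P$ as the complement of $\rad(\lambda|_P)$ in $P$ with respect to the standard inner product.

If $\phi$ is fibered, take $\Sigma$ to be a fiber. The monodromy is induced by a chain equivalence over $\cN$, so $t$ is bounded. For a bounded operator and a Borel set $B$, the main theorem of~\cite{HS09} provides a hyperinvariant subspace such that the Brown measures on it and on the quotient are concentrated on $B$ and on its complement. That theorem is stated for $\mathrm{II}_1$ factors. It applies here after embedding in such a factor, since by hyperinvariance the projection lies in the von Neumann algebra generated by $t$. This settles the fibered case.

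In the other case, consider the exact sequence
\[ 0\to C_\bullet(\Sigma;M)\xrightarrow{\ j=i_1-\xi i_0\ }C_\bullet(Y;M)\to C_\bullet(X;M_\xi)\to0 . \]
By hypothesis, the Laplacians of the last complex are invertible over the algebra of log-integrable operators. That complex is therefore contractible over this algebra, and $j$ is a chain equivalence over it. Hence $A=j_*^{-1}i_0$ is a log-integrable endomorphism of $H$.

The equation $i_0x_0=i_1x_1$ is equivalent to $x_1=A(x_0-\xi x_1)$. So
\[ L=\{(v+\xi Av,Av):v\in H\}. \]
It follows that $A\oplus A$ preserves $L$, and hence that $A$ preserves each $P_n$ and $P$. For $v\in P$, Proposition~\ref{prop:Monodromy} gives $[v]+\xi[Av]=t[Av]$ in $\cH$. Thus $t-\xi$ is invertible on $\cH$, and its inverse is a compression of $A$. This inverse is log-integrable, as required.
\end{proof}

\end{document}
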